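\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand\KK{{\mathbb K}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\kx{\KK^\times}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fe{{\mathfrak e}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fs{{\mathfrak s}}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\ass{ass}
\DeclareMathOperator\wass{wass}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\charr{char}

\begin{document}

\title[Decompositions of binomial ideals in quantum affine spaces]{Associated primes and primary decomposition\\ of binomial ideals in quantum affine spaces}
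\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl showed that, over an algebraically closed field, the primes minimal over a binomial ideal of a quantum affine space are binomial. This is extended here to a quantum version of the whole Eisenbud--Sturmfels decomposition theorem, for all parameters and in all characteristics. Every associated prime of a binomial ideal, one-sided or two-sided, is binomial. Every two-sided binomial ideal is an irredundant intersection of binomial left ideals which have prime radicals and no embedded primes. A binomial ideal need not have a primary decomposition in the classical sense; a necessary and sufficient condition is given, and whenever it holds, the components can be chosen binomial. Binomial tertiary decompositions, in contrast, need not exist. Radicals of binomial left ideals are shown to be binomial in characteristic zero and, over perfect fields, at roots of unity, but not in general.
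\end{abstract}

\subjclass[2020]{16D25, 16P40, 16S36, 16T20, 13F65}
\keywords{quantum affine space, binomial ideal, associated prime, primary decomposition, radical}

\maketitle

\section{Introduction}

The subject of this paper is the decomposition of binomial ideals in a quantum affine space
$$A = \mathcal A_{\mathbf q} := \KK\langle x_1,\dots,x_n \mid x_ix_j = q_{ij}x_jx_i\rangle,$$
where $\KK$ is a field and $\mathbf q = (q_{ij})$ is multiplicatively skew-symmetric. A left, right, or two-sided ideal is called \emph{binomial} when it is generated by elements having at most two terms. Since the commutative theory is our model, we recall it first.
\medskip

Let $I$ be a binomial ideal in a polynomial ring over an algebraically closed field. Eisenbud and Sturmfels \cite{EiSt} proved that $\sqrt I$ is binomial, that all associated primes of $I$, embedded ones included, are binomial \cite[Theorem 6.1]{EiSt}, and, as their main result, that $I$ has a minimal primary decomposition with binomial components \cite[Theorem 7.1]{EiSt}. Combinatorial descriptions of the components were later given by Dickenstein, Matusevich and Miller \cite{DMM} and by Kahle and Miller \cite{KM}, and O'Neill \cite{ON} treated binomial submodules.

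The quantum theory was begun by Goodearl \cite{Goo}. He proved that a binomial ideal of $A$ has a binomial radical if $\KK$ is perfect, and binomial minimal primes if $\KK$ is algebraically closed \cite[Theorems 6.11, 6.5]{Goo}. He also found the associated primes of binomial ideals in quantum tori, where none is embedded \cite[Theorem 3.14]{Goo}. Embedded primes and decompositions in $A$ are not treated there, and we know of no later work on them.
\medskip

The main theorem of \cite{EiSt} cannot carry over word for word. If $n=2$ and $x_1x_2 = qx_2x_1$ with $q \ne 1$, the ideal $I = \langle x_1^2,\, (x_2-1)x_1\rangle$ has no primary decomposition at all (Corollary \ref{all.ideals}). The reason is that the coset of $x_1$ is killed by $x_2-1$ on the left but by $x_2-q$ on the right. Nevertheless,
$$I = \langle x_1\rangle \cap \bigl( I + A(x_2-q) \bigr),$$
and this one-sided decomposition turns out to be typical.

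Call two primes of $A$ \emph{conjugate} if conjugation by some monomial $x^\alpha$, with $\alpha \in \Gamma := \ZZ^n$, carries one to the other. Call a proper left ideal $Q$ \emph{$\Gamma$-primary} if the associated primes of $A/Q$ are all conjugate; in particular, none of them is embedded. A two-sided ideal is primary exactly when it is $\Gamma$-primary with prime radical. For $\KK$ algebraically closed and $\mathbf q$ arbitrary, our results are as follows.
\begin{itemize}
\item \emph{If $I$ is a binomial left ideal, all associated primes of $A/I$ are binomial. So is every prime minimal over the annihilator of any submodule of $A/I$.} [Theorem \ref{ass.binom}]
\item \emph{Every binomial ideal is a finite intersection of binomial $\Gamma$-primary left ideals whose radicals are distinct binomial primes. This can be done using only those radicals which occur in every such decomposition.} [Theorem \ref{main}]
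\item \emph{A binomial ideal or left ideal which has a primary decomposition has a minimal one with binomial components, and there is an explicit criterion for this to happen.} [Theorem \ref{primary.decomp}]
\item \emph{All binomial ideals of $A$ are finite intersections of two-sided binomial $\Gamma$-primary ideals if and only if all $q_{ij}$ are roots of unity.} [Theorem \ref{twosided.decomp} and Corollary \ref{all.ideals}]
\end{itemize}
The first statement contains Goodearl's theorem on minimal primes. When $A$ is commutative, the second is the decomposition theorem of Eisenbud and Sturmfels. It is sharp in two further respects: it fails for binomial left ideals (Example \ref{eg.left}), and the components cannot be required to have a single associated prime (Example \ref{eg.tertiary}). We also carry the theorem on radicals over to one-sided ideals.
\begin{itemize}
\item \emph{Radicals of binomial left ideals are binomial if $\charr\KK = 0$, or if $\KK$ is perfect and all $q_{ij}$ are roots of unity. Perfectness alone is not enough.} [Theorem \ref{rad.left} and Example \ref{eg.rad}]
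\end{itemize}

Several ingredients come from the commutative literature. The shape of our components, including the use of Frobenius powers in positive characteristic, follows \cite[\S7]{EiSt}. The device of inverting some variables and splitting a quotient into orbits of monomials is found in \cite{DMM, KM, ON}. Example \ref{eg.tertiary} is built on an ideal of Kahle, Miller and O'Neill \cite{KMO}.

\subsection{Notation and conventions}
Modules are left modules and ideals are two-sided unless otherwise specified. Since $A^{\rm op}$ is a quantum affine space on the same generators, each result has a right-handed version. Recall that $A$ is a noetherian domain. For $\alpha\in\Gamma$, let $\sigma_\alpha$ be the automorphism $a \mapsto x^\alpha a (x^\alpha)^{-1}$, and write $\sigma_i$ for conjugation by $x_i$. These automorphisms commute, and they rescale each monomial. By the ascending chain condition, \emph{two conjugate primes are either equal or incomparable}.

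A nonzero module is \emph{$P$-prime} if all its nonzero submodules have the same annihilator $P$, which is then a prime ideal. The set $\ass(M)$ of \emph{associated primes} of $M$ consists of those $P$ for which $M$ has a $P$-prime submodule. It is nonempty when $M\ne0$, and
$$\ass(N) \subseteq \ass(M) \subseteq \ass(N)\cup\ass(M/N) \qquad \text{for } N \le M.$$
Borrowing a term of Bourbaki, we call a prime \emph{weakly associated} to $M$ if it is minimal over $\ann(N)$ for some $N\le M$, and we write $\wass(M)$ for the set of these primes. It contains $\ass(M)$ and the primes minimal over $\ann(M)$. Over a commutative noetherian ring, it equals $\ass(M)$.

A proper submodule $Q$ of a finitely generated module $M$ is \emph{$\Gamma$-primary} if the members of $\ass(M/Q)$ are all conjugate. It is \emph{tertiary} if $\ass(M/Q)$ consists of one prime $P$, and \emph{$P$-primary} if in addition $P^tM\subseteq Q$ for some $t$. A left ideal $N$ is \emph{prime} if $A/N$ is a prime module. The \emph{radical} $\sqrt I$ of a left ideal $I$ is the intersection of the prime left ideals containing $I$; for an ideal, this is the usual prime radical.

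\section{Localizations and weakly associated primes}

In this section, the weakly associated primes of a module are expressed in terms of commutative rings. The field $\KK$ is arbitrary, and $M$ is any finitely generated $A$-module.

\subsection{} \label{strata}
For $J\subseteq[1,n]$, set
$$x_J := \prod_{j\in J}x_j, \quad A_J := A[x_J^{-1}], \quad M_J := A_J\otimes_A M, \quad \fm_J := \langle x_i \mid i\notin J\rangle.$$
As in any noetherian Ore localization, $A_JB = BA_J$ for all ideals $B$ of $A$ \cite[Proposition 2.1.16]{MR}. Let $A[J]$ be the subalgebra generated by the $x_j$ with $j\in J$, let $T_J\subseteq A_J$ be the corresponding quantum torus, and let $Z_J$ be the center of $T_J$. Then $A_J/\fm_JA_J = T_J$.

We use the following facts from \cite[\S\S2, 5, 6]{Goo}. The algebra $Z_J$ is a Laurent polynomial ring in certain monomials, and $T_J$ is a free $Z_J$-module. Contraction and extension are inverse bijections between the ideals of $T_J$ and those of $Z_J$. The prime ideals of $A$ are, without repetition, the ideals
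$$P(J,\fp) := \ker(A\to T_J/\fp T_J) = \fm_J + (\fp T_J\cap A[J])$$
for $J\subseteq[1,n]$ and $\fp\in\Spec Z_J$. Note that $\sigma_\alpha(P(J,\fp)) = P(J,\sigma_\alpha(\fp))$. We write $\kappa(\fp)$ for the fraction field of $Z_J/\fp$.

\subsection{}
For $k\ge1$, define
$$M_{J,k} := M_J/\fm_J^kM_J, \qquad H_J(M) := \{v\in M_J \mid \fm_J^tv = 0 \text{ for some } t\}.$$
Both are noetherian $A_J$-modules killed by a power of $\fm_J$, and so both are finitely generated over $T_J$. If $N\le M$, then $H_J(N)\subseteq H_J(M)$.

\begin{lemma} \label{HJ}
{\rm(a)} The map $H_J(M)\to M_{J,k}$ is injective for $k\gg0$.

{\rm(b)} If $u\in M$ vanishes in $M_{J'}$ for all $J'\supsetneq J$, its image in $M_J$ lies in $H_J(M)$.

{\rm(c)} Suppose that $M$ is an $A$-submodule of an $A_J$-module $V$ killed by a power of $\fm_J$. Then $H_J(M) = M_J \subseteq V$, and $H_{J'}(M)=0$ for $J'\ne J$.
\end{lemma}

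\begin{proof}
(a) The Rees ring $\bigoplus_k \fm_J^kA_Jt^k \subseteq A_J[t]$ is generated by finitely many elements which commute up to nonzero scalars. It is thus a quotient of a quantum affine space, hence noetherian. With $H := H_J(M)$, the submodule $\bigoplus_k (H\cap\fm_J^kM_J)t^k$ of $\bigoplus_k \fm_J^kM_Jt^k$ is therefore finitely generated. This yields $c$ such that $H\cap\fm_J^kM_J\subseteq\fm_J^{k-c}H$ for all $k\ge c$, and the right side is zero for $k\gg0$.

(b) For each $i\notin J$, a power of $x_Jx_i$ kills $u$, so a power of $x_i$ kills the image of $u$ in $M_J$.

(c) The first statement is clear. If there is some $i\in J'\setminus J$, then $x_i$ acts nilpotently on $M$, and $M_{J'}=0$. If there is some $i\in J\setminus J'$, then $x_i \in \fm_{J'}$ acts injectively on $M$, and hence on $M_{J'}$.
\end{proof}

\begin{lemma} \label{prime.mod}
Let $P = P(J,\fp)$. A nonzero $A$-module $X$ is $P$-prime if and only if it embeds in a $(T_J/\fp T_J)$-module which is torsionfree over $Z_J/\fp$.
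\end{lemma}

\begin{proof}
Let $X$ be $P$-prime. The kernel of $x_J$ on $X$ is a submodule, and it is zero because $x_J\notin P$. Thus $X$ is an essential $A$-submodule of $X_J$, which is a module over $A_J/PA_J = T_J/\fp T_J$. For $z\in Z_J\setminus\fp$, the kernel of $z$ on $X_J$ is a submodule killed by $x_J^tz$, and $x_J^tz\in A\setminus P$ for $t\gg0$. This kernel meets $X$ trivially, so it is zero.

Conversely, suppose $X$ embeds as stated, and let $B\supseteq P$ be the annihilator of a nonzero submodule $X'$. If $B\ne P$, then $A_JB/A_JP$ is a nonzero ideal of $T_J/\fp T_J$. It contains a nonzero element of $Z_J/\fp$, which kills $X'$, a contradiction.
\end{proof}

\begin{proposition} \label{wass}
{\rm(a)} $P(J,\fp)\in\wass(M)$ if and only if $\fp\in\ass_{Z_J}H_J(M)$.

{\rm(b)} Each prime in $\wass(M)$ is conjugate to a prime in $\ass(M)$.
\end{proposition}

\begin{proof}
We begin with two observations.

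(i) \emph{If $L$ is a finitely generated $T_J$-module, with $\fm_J$ acting as zero, and $\fp\in\ass_{Z_J}L$, then $L$ has a $P(J,\fp)$-prime $A$-submodule.} Indeed, $L' := \ann_L(\fp)$ is not torsion over $Z_J/\fp$. Its torsion submodule is finitely generated over $T_J$, hence killed by some $c\in Z_J\setminus\fp$. Then $cL'$ is nonzero and torsionfree, and Lemma \ref{prime.mod} applies.

(ii) \emph{For $t\gg0$, the submodule $x_J^tM$ of $M$ embeds in $M_J$.} It suffices to choose $t$ so that $x_J^t$ kills the kernel of $M\to M_J$. Note that each element of $M_J$ is carried into $x_J^tM$ by a power of $x_J$.

(a) Let $\Omega(M)$ be the set of all $P(J,\fp)$ with $J\subseteq[1,n]$ and $\fp\in\ass_{Z_J}H_J(M)$. Such a $\fp$ is associated to one of the layers $\fm_J^sH_J(M)/\fm_J^{s+1}H_J(M)$. Since $\ann(M)$ kills $M_J$, it follows from (i) that every member of $\Omega(M)$ contains $\ann(M)$.

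As $H_J(M)$ is finitely generated over $T_J$ and $Z_J$ is central there, $H_J(M)$ is killed by a product $\fp_1\cdots\fp_r$ of its associated primes over $Z_J$. Each layer is then killed by $P(J,\fp_1)\cdots P(J,\fp_r)$. List the subsets of $[1,n]$ as $J_1=\varnothing,J_2,\dots,J_{2^n}$ in order of nondecreasing size, and let $M^{(s)}$ be the kernel of $M\to\bigoplus_{t>s}M_{J_t}$. Then $M^{(0)}=0$ and $M^{(2^n)}=M$, and $M^{(s)}/M^{(s-1)}$ embeds in $H_{J_s}(M)$ by Lemma \ref{HJ}(b). Hence $M$ is killed by a product of members of $\Omega(M)$.

Applied to any $N\le M$, these two facts show that the primes minimal over $\ann(N)$ are exactly the minimal members of $\Omega(N)$. Since $\Omega(N)\subseteq\Omega(M)$, we obtain $\wass(M)\subseteq\Omega(M)$.

Conversely, let $\fp = \ann_{Z_J}(v)$ with $v\in H_J(M)$. After multiplying $v$ by a power of $x_J$, we may assume by (ii) that $N := Av$ is isomorphic to a submodule of $M$. Now $A_Jv$ is a finite sum of $T_J$-modules $T_Jx^\beta v$, and $T_Jx^\beta v$ is killed by $\sigma_\beta(\fp)$. By Lemma \ref{HJ}(c), $P(J,\fp)$ belongs to $\Omega(N)$ and every member of $\Omega(N)$ contains a conjugate of it. Thus $P(J,\fp)$ is minimal in $\Omega(N)$, and so lies in $\wass(M)$.

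(b) Let $\fp\in\ass_{Z_J}H_J(M)$, and let $H_s$ be the annihilator of $\fm_J^s$ in $M_J$. There are $s\ge0$ and $v\in H_{s+1}$ such that
$$\fp = \{z\in Z_J \mid zv\in H_s\} = \bigcap_\beta \sigma_\beta^{-1}\bigl(\ann_{Z_J}(x^\beta v)\bigr),$$
where $x^\beta$ runs over the monomials of degree $s$ in the $x_i$ with $i\notin J$. As $\fp$ is prime, $\sigma_\beta(\fp) = \ann_{Z_J}(x^\beta v)$ for some $\beta$, and $x^\beta v\in H_1$. By (i), $H_1$ has a $P(J,\sigma_\beta(\fp))$-prime submodule, and by (ii), so does $M$.
\end{proof}

\begin{corollary} \label{primary}
Let $Q$ be a proper submodule of $M$, set $X := M/Q$, and let $P = P(J,\fp)\in\wass(X)$.

{\rm(a)} If $Q$ is $\Gamma$-primary, all primes in $\wass(X)$ are conjugate to $P$, and $X$ embeds in $X_J = H_J(X)$.

{\rm(b)} $Q$ is $P$-primary if and only if $\wass(X)=\{P\}$.

{\rm(c)} If $Q$ is $P$-primary and $\sigma_i(P)\ne P$, then $x_iM\subseteq Q$.
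\end{corollary}

\begin{proof}
(a) Proposition \ref{wass} gives the first claim and shows that $H_{J'}(X)=0$ for $J'\ne J$. Given $0\ne u\in X$, choose $J'$ maximal such that $u$ is nonzero in $X_{J'}$. By Lemma \ref{HJ}(b), $J'=J$ and $u$ maps into $H_J(X)$.

(b) If $Q$ is $P$-primary, each member of $\wass(X)$ contains $P$ and is conjugate to $P$. Conversely, if $\wass(X)=\{P\}$, then $\ass(X)=\{P\}$ and $P = \sqrt{\ann(X)}$.

(c) Here $\ass_{Z_J}X_J=\{\fp\}$, and a power of $\fp$ kills $X_J$. The $Z_J$-submodule $x_iX_J$ is then killed by a power of $\sigma_i(\fp)\not\subseteq\fp$, so it is zero.
\end{proof}

In particular, a $\Gamma$-primary ideal $Q$ with prime radical $P$ is $P$-primary, since each member of $\wass(A/Q)$ contains $P$ and is conjugate to $P$.

\subsection{}
Now let $R = A/I$ for an ideal $I$. The ring $R_J = A_J/IA_J$ is both the left and the right localization of $R$. For an automorphism $\tau$ of $Z_J$, let $R_J^\tau$ be the span of the images of those monomials $x^\alpha\in A_J$ for which $\sigma_\alpha|_{Z_J}=\tau$. Thus
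\begin{equation} \label{twist}
vz = \tau(z)v \qquad \forall\; v\in R_J^\tau,\ z\in Z_J.
\end{equation}

\begin{lemma} \label{bimod}
{\rm(a)} Every $Z_J$-subbimodule $U$ of $R_J$ equals $\bigoplus_\tau (U\cap R_J^\tau)$.

{\rm(b)} $H_J({}_AR) = H_J(R_A)$.

{\rm(c)} $I$ is $\Gamma$-primary {\rm(}resp., $P$-primary{\rm)} as a left ideal if and only if it is so as a right ideal.
\end{lemma}

\begin{proof}
(a) The monomials of $Z_J$ act on $R_J$ by conjugation, the spaces $R_J^\tau$ are the joint eigenspaces for this action, and $U$ is stable under it.

(b) The set $H := H_J({}_AR)$ is an ideal of $R_J$, so $H\fm_J^k\subseteq H\cap\fm_J^kR_J=0$ for $k\gg0$ by Lemma \ref{HJ}(a). The other inclusion is symmetric.

(c) By \eqref{twist}, $\tau$ carries the right associated primes of $H\cap R_J^\tau$ over $Z_J$ onto the left ones. Thus $\wass({}_AR)$ and $\wass(R_A)$ meet the same conjugacy classes. If $I$ is $P(J,\fp)$-primary on one side, then every $\tau$ with $R_J^\tau\ne0$ fixes $\fp$, by Corollary \ref{primary}(c), and so the two sets coincide.
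\end{proof}

\section{Associated primes of binomial modules}

We next introduce binomial modules, the quantum counterparts of the finely graded modules of \cite{ON}. For these, $M_{J,k}$ splits over $Z_J$ into cyclic modules with binomial annihilators, and this controls the weakly associated primes.

\subsection{} \label{ES.facts}
Write $Z_J$ as the group algebra of a lattice $\Lambda\subseteq\Gamma$, with basis elements $z_\alpha\in\kx x^\alpha$. We need the following facts from \cite[Theorem 2.1, Corollary 2.2]{EiSt}.
\begin{enumerate}
\item Each proper binomial ideal of $Z_J$ equals $I(L,\rho) := \langle z_\alpha-\rho(\alpha) \mid \alpha\in L\rangle$ for a unique sublattice $L\subseteq\Lambda$ and a unique $\rho\in\Hom(L,\kx)$. It is generated by a regular sequence, so all its associated primes have the same height.
\item Let $\KK$ be algebraically closed, and let $L'/L$ be the torsion subgroup of $\Lambda/L$. The primes minimal over $I(L,\rho)$ are the $I(L',\rho')$ with $\rho'$ extending $\rho$. If $|L'/L|$ is nonzero in $\KK$, then $I(L,\rho)$ is radical.
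\end{enumerate}
Also, binomial ideals of $T_J$ contract to binomial ideals of $A[J]$ \cite[Proposition 4.5]{Goo}. Hence $P(J,\fp)$ is binomial whenever $\fp$ is.

\subsection{}
A \emph{monomial structure} on a vector space is a decomposition into a direct sum of lines. The nonzero elements of these lines are called \emph{monomials}, and sums of at most two monomials are \emph{binomials}. A subspace is \emph{binomial} if it is spanned by binomials. A linear map is \emph{monomial} if it sends each monomial to a monomial or to zero. A one- or two-sided ideal of $A$ is binomial if and only if it is a binomial subspace with respect to the lines $\KK x^\alpha$.

\begin{lemma} \label{linear}
Let $f:V'\to V$ be a monomial map and $W$ a binomial subspace of $V$.

{\rm(a)} The distinct nonzero images of the lines of $V$ form a monomial structure on $V/W$.

{\rm(b)} $f^{-1}(W)$ is binomial.
\end{lemma}

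\begin{proof}
(a) Factoring out one nonzero binomial either removes a line or identifies two lines. Induction settles the case $\dim W<\infty$. The general case follows because any linear relation modulo $W$ already holds modulo a finite dimensional binomial subspace of $W$.

(b) By (a), we may assume that $W=0$. Then $\ker f$ is spanned by the monomials it contains together with the differences $u-u'$ of monomials such that $f(u)=f(u')$.
\end{proof}

A \emph{binomial module} is a finitely generated $A$-module $M$ with a monomial structure for which each $x_i$ acts by a monomial map. Examples are the modules $A/I$ for binomial left ideals $I$, and more generally the quotients of $A^r$ by submodules generated by binomials.

The kernel of $M\to M_J$ is the kernel of a power of $x_J$. By Lemma \ref{linear}, the image of $M$ in $M_J$ therefore inherits a monomial structure, and the translates of its lines by powers of $x_J^{-1}$ form a monomial structure on $M_J$. The subspace $\fm_J^kM_J$ is spanned by monomials. Thus $M_{J,k}$ has a monomial structure for which the map $M\to M_{J,k}$ and the actions of the monomials of $A_J$ are monomial maps.

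\begin{lemma} \label{orbits}
If $M$ is a binomial module, then $M_{J,k} = \bigoplus_{v\in S}Z_Jv$ for some set $S$ of monomials. The ideals $\fb_v := \ann_{Z_J}(v)$ are binomial, and only finitely many of them are distinct.
\end{lemma}

\begin{proof}
The group of monomials of $Z_J$ permutes the lines of $M_{J,k}$; let $S$ contain one monomial for each orbit. Each $\fb_v$ is the kernel of a monomial map $Z_J\to M_{J,k}$, so it is binomial. Since $Z_J$ is central in $T_J$, the ideal $\fb_v$ depends only on the orbit of $\KK v$ under the monomials of $T_J$. There are finitely many such orbits, as $M_{J,k}$ is finitely generated over $T_J$.
\end{proof}

\begin{theorem} \label{ass.binom}
Let $M$ be a binomial module, and let $k\gg0$.

{\rm(a)} The set $\wass(M)$ is finite. Each of its members has the form $P(J,\fp)$, where $\fp$ is minimal over the binomial ideal $\fb_v$ for some monomial $v\in M_{J,k}$.

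{\rm(b)} If $\KK$ is algebraically closed, every weakly associated prime of $M$, and in particular every associated prime, is binomial.
\end{theorem}

\begin{proof}
If $P(J,\fp)\in\wass(M)$, then $\fp$ is associated to the $Z_J$-module $M_{J,k}$, by Proposition \ref{wass}(a) and Lemma \ref{HJ}(a). By Lemma \ref{orbits}, it is associated to one of the finitely many modules $Z_J/\fb_v$. Both parts now follow from \S\ref{ES.facts}.
\end{proof}

For example, let $\KK$ be algebraically closed, $I$ a binomial ideal, and $B$ an arbitrary ideal. Then every prime minimal over $\{a\in A \mid aB\subseteq I\}$ is binomial. The case $B=A$ is \cite[Theorem 6.5]{Goo}.

\section{Decomposition into binomial left ideals}

Here we prove the decomposition theorem that is valid for all $\mathbf q$, and then give two examples marking its limits. \emph{In this section and the next, $\KK$ is algebraically closed.}

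\subsection{}
Let $\fs$ be a proper radical binomial ideal of $Z_J$. If $\charr\KK=0$, set $e:=1$ and $\fs^{[e]} := \fs$. If $\charr\KK=p>0$, let $e$ be a power of $p$, and let $\fs^{[e]}$ be the ideal generated by the $e$-th powers of the elements of $\fs$. In both cases, $\fs^{[e]}$ is a binomial ideal with radical $\fs$. For a $Z_J$-module $V$, set
$$W(V,\fs) := \{v\in V \mid cv\in\fs^{[e]}V \text{ for some } c\in Z_J \text{ regular modulo } \fs\}.$$
In positive characteristic, $e$ will always be taken large enough for the next lemma to hold.

\begin{lemma} \label{Laurent}
Let $V = M_{J,k}$ for a binomial module $M$, and let $O$ be the set of primes minimal over $\fs$. Then $W := W(V,\fs)$ is a binomial subspace of $V$, and
$$\ass_{Z_J}(V/W)\subseteq O, \qquad \ass_{Z_J}(W)\cap O=\varnothing.$$
\end{lemma}

\begin{proof}
The formation of $W$ respects direct sums. By Lemma \ref{orbits}, we may thus replace $V$ by one of finitely many modules $Z_J/\fb$ with $\fb$ binomial. Set $\fc := \fb+\fs^{[e]}$, a binomial ideal. If $\fc$ lies in no member of $O$, it contains an element regular modulo $\fs$. Then $W=V$, no member of $O$ contains $\fb$, and we are done.

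Otherwise, $\fc$ and $\fs$ have the same height, and by \S\ref{ES.facts}(1) all associated primes of $\fc$ lie in $O$. Hence $W=\fc/\fb$, which gives the first two claims. Suppose that $\fp\in O$ is associated to $W$. Then $\fp$ is associated to $\fb$, hence minimal over $\fb$. Consequently $\fs^{[e]}\subseteq\fb (Z_J)_\fp$. In characteristic zero this holds because $\fb$ is radical, and in characteristic $p$ it holds for $e\gg0$ because $\fs^{[e]}\subseteq\fp^e$. Thus $W_\fp=0$, a contradiction.
\end{proof}

We now apply the lemma to the \emph{right} action of $Z_J$, which produces \emph{left} ideals.

\begin{theorem} \label{main}
Let $I$ be a proper binomial ideal of $A$, and set $R := A/I$. For each of the finitely many primes $P = P(J,\fp)$ in $\wass(R_A)$, and for $k\gg0$, set
$$Q_P := \{a\in A \mid ac\in A_J(I+\fm_J^k+\fp^{[e]}) \text{ for some } c\in Z_J\setminus\fp\}.$$

{\rm(a)} $Q_P$ is a binomial $\Gamma$-primary left ideal. Its radical is the binomial prime $P$, and the associated primes of $A/Q_P$ are conjugate to $P$.

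{\rm(b)} $I = \bigcap_{P\in\wass(R_A)}Q_P$.

{\rm(c)} Suppose that $I = Q_1\cap\dots\cap Q_m$, where the $Q_s$ are binomial $\Gamma$-primary left ideals whose radicals are prime ideals. Then every $P\in\wass(R_A)$ is one of these radicals. In particular, the intersection in {\rm(b)} is irredundant.
\end{theorem}

\begin{proof}
(a) By the right-handed form of Theorem \ref{ass.binom} and \S\ref{ES.facts}(2), $\fp$ and $P$ are binomial. Let $V$ be the ring $A_J/(I+\fm_J^k)A_J$, and form $W := W(V,\fp)$ with respect to right multiplication by $Z_J$. Then $W$ is a left ideal and a right $Z_J$-submodule of $V$, and $Q_P$ is its preimage in $A$. By Lemmas \ref{Laurent} and \ref{linear}(b), $Q_P$ is a binomial left ideal.

Since $I\subseteq P$, the ring $V$ maps onto $T_J/\fp T_J$. The latter is torsionfree over $Z_J/\fp$, so $W$ maps to zero. Hence $Q_P\subseteq P$, and so $\sqrt{Q_P}\subseteq P$. For the reverse inclusion, set $P_0 := P\cap A[J]$ and choose $t$ with $\fp^t\subseteq\fp^{[e]}$. Then $P_0^t\subseteq T_J\fp^{[e]}$, whence $P_0^t\subseteq Q_P$. Let $N\supseteq Q_P$ be a prime left ideal. The largest ideal contained in $N$ is the prime ideal $P' := \ann(A/N)$. From $\fm_J^k\subseteq N$ we get $\fm_J\subseteq P'$. Then $P^t\subseteq\fm_J+P_0^t\subseteq N$, and so $P\subseteq P'\subseteq N$. Therefore $\sqrt{Q_P}=P$.

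By Lemma \ref{bimod}(a), applied to the preimage of $W$ in $R_J$, the $Z_J$-bimodule $V/W$ is the direct sum of the images of the $R_J^\tau$. By Lemma \ref{Laurent}, the image of $R_J^\tau$ has no right associated prime other than $\fp$. By \eqref{twist}, it has no left associated prime other than $\tau(\fp)$. Since $A/Q_P$ embeds in $V/W$, Lemma \ref{HJ}(c) and Proposition \ref{wass}(a) show that all primes in $\wass(A/Q_P)$ are conjugate to $P$.

(b) Clearly $I\subseteq Q_P$ for all $P$. Given $a\in A\setminus I$, choose $J$ maximal such that the image $\bar a$ of $a$ in $R_J$ is nonzero. Then $\bar a\in H_J(R_A)$ by Lemma \ref{HJ}(b). Let $\fp$ be an associated prime of the right $Z_J$-module $\bar aZ_J$, so that $P := P(J,\fp)\in\wass(R_A)$. Take $V$ and $W$ as in (a). By Lemma \ref{HJ}(a), $\bar aZ_J$ embeds in $V$. Its image is not contained in $W$, since $\fp$ is not associated to $W$. Thus $a\notin Q_P$.

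(c) Let $P = P(J,\fp)\in\wass(R_A)$. By Lemma \ref{bimod}, for some $\tau$ there is an element $v\in H_J({}_AR)\cap R_J^\tau$ whose right annihilator in $Z_J$ is $\fp$. Its left annihilator is then $\tau(\fp)$. Now $R_J$ embeds in $\bigoplus_s(A/Q_s)_J$, so the prime $\tau(\fp)$ is the intersection of the annihilators of the components of $v$, and must equal one of them. Fix the corresponding index $s$, set $X := A/Q_s$, and let $u\in X_J$ be the image of $1$. Then $\ann_{Z_J}(vu)=\tau(\fp)$ and $vu\in H_J(X)$. By Proposition \ref{wass}(a) and Corollary \ref{primary}(a), all primes in $\wass(X)$ are conjugate to $P$, and $X\subseteq X_J=H_J(X)$.

Set $\fb := \ann_{Z_J}(u)$ and $P' := \sqrt{Q_s}$. We claim that $P'=P(J,\sqrt\fb)$. As $\fm_J$ acts nilpotently on $X_J\ne0$, we have $\fm_J\subseteq P'$ and $u\notin\fm_JX_J$. The $Z_J$-submodule $\fm_JX_J$ is spanned by monomials, so it meets $Z_Ju$ trivially. Thus the image of $u$ in $X_{J,1}$ generates a $Z_J$-direct summand isomorphic to $Z_J/\fb$. For any prime $\fr\supseteq\fb$ of $Z_J$, the image of $X$ in $\kappa(\fr)\otimes_{Z_J}X_{J,1}$ is therefore nonzero, and it is $P(J,\fr)$-prime by Lemma \ref{prime.mod}. Hence $P'\subseteq P(J,\fr)$. It follows that $P'=P(J,\fp')$ for some prime $\fp'\subseteq\sqrt\fb$. On the other hand, the inclusion $Q_s\subseteq P'$ yields a map $X_J\to T_J/\fp'T_J$ with $u\mapsto1$, so $\fb\subseteq\fp'$. This proves the claim.

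Now $\fp'=\sqrt\fb$ is associated to $Z_Ju\subseteq H_J(X)$, so $P'\in\wass(X)$ and $P'$ is conjugate to $P$. Finally, $\tau(\fb)vu = v\fb u=0$, whence $\fb\subseteq\fp$ and $P'\subseteq P$. Therefore $P'=P$.
\end{proof}

\begin{example} \label{eg.left}
A binomial left ideal need not be an intersection of binomial $\Gamma$-primary left ideals. Let $n=3$, with $x_1$ central and $x_2x_3=qx_3x_2$, where $q$ is not a root of unity. Define a module $M$ with basis $w,v_0,v_1,\dots$ by
$$x_1v_t=w,\quad x_2v_t=q^tw,\quad x_3v_t=v_{t+1},\qquad x_1w=x_2w=0,\quad x_3w=w.$$
Then $M=Av_0\cong A/I$, where $I$ is a binomial left ideal by Lemma \ref{linear}(b). For $s\ne t$, the elements $x_1$ and $x_2$ send $v_s-\lambda v_t$ to $(1-\lambda)w$ and $(q^s-\lambda q^t)w$, which are not both zero. Also, $x_1(v_s-\lambda w)=w$. Thus every nonzero binomial submodule of $M$ contains $w$, and $I$ is not an intersection of strictly larger binomial left ideals.

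However, $I$ is not $\Gamma$-primary. The elements $(x_3-1)(x_3-q)v_0$ and $w$ generate prime submodules with annihilators $\langle x_1,x_2\rangle\subsetneq\langle x_1,x_2,x_3-1\rangle$.
\end{example}

Every proper left ideal of $A$ is a finite intersection of meet-irreducible left ideals, and these are tertiary. Tertiary decomposition, due to Lesieur and Croisot, is the classical noncommutative substitute for primary decomposition. It is not compatible with binomiality.

\begin{example} \label{eg.tertiary}
Let $A$ have generators $x,y,z$ with $xy=yx$, $zx=qxz$ and $zy=qyz$, for any $q\ne1$. Set
$$I := \langle x^3,\ y^3,\ x^2y-xy^2,\ x^2y(z-1)\rangle.$$
The first three generators, and the element $f$ below, are taken from \cite[\S6]{KMO}, where they serve to rule out binomial irreducible decompositions. We show that $I$ is not an intersection of binomial tertiary left ideals.

The algebra $R:=A/I$ has a basis consisting of $w:=x^2y$ and the monomials $x^ay^bz^t$ with $a+b\le2$. Here $xw=yw=0$, $wz=w$ and $zw=q^3w$. It suffices to show that there is no binomial tertiary submodule $Q$ of ${}_AR$ with $w\notin Q$. Suppose there is one. Then $\ass(R/Q)=\{\langle x,y,z-q^3\rangle\}$. The element $f:=x^2-xy+y^2$ is killed by $x$ and $y$, so $(z-q^3)^rf\in Q$ for some $r$. Equivalently, $f(z-q)^r\in Q$.

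Let $\phi$ be the linear form on $R$ which takes the value $1$ on each $xyz^t$ and vanishes on the other basis monomials. Consider a binomial $b=xyz^t-\lambda u$ in $Q$, where $\lambda\in\KK$ and $u$ is another basis monomial. If $\lambda=0$, or if $u$ is $w$, $x^2z^s$ or $y^2z^s$, then $xb=w$ or $yb=w$. If $\lambda\ne0$ and $u=x^iy^jz^s$ with $i+j\le1$, then $x^{2-i}y^{1-j}b=-\lambda w$. These cases are impossible. So $u=xyz^s$, and $xb=(1-\lambda)w$ forces $\lambda=1$. Hence $\phi(Q)=0$. But $\phi(f(z-q)^r)=-(1-q)^r\ne0$, a contradiction.
\end{example}

\section{Primary decompositions and two-sided components}

We now determine when the components can be taken primary, and when they can be taken two-sided and $\Gamma$-primary. In each case the only obstruction comes from generators $x_i$ which move an associated prime.

\subsection{}
For $P\in\Spec A$, define the monomial ideals
$$\fe(P) := \langle x_i \mid \sigma_i(P)\ne P\rangle, \qquad \fe_\infty(P) := \langle x_i \mid \sigma_i^t(P)\ne P \text{ for all } t>0\rangle.$$
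Since the $\sigma_\alpha$ commute, these depend only on the conjugacy class of $P$.

\begin{lemma} \label{component}
Let $M$ be a binomial module, $P\in\ass(M)$, and $E\subseteq[1,n]$. Set $\fe := \langle x_i\mid i\in E\rangle$, and let $G$ be the group generated by the $\sigma_i$ with $i\notin E$. Assume that the orbit $G.P$ is finite and that $P\notin\ass(\fe M)$. Then there is a proper binomial submodule $Q$ of $M$ such that
$$\wass(M/Q)\subseteq G.P \qquad\text{and}\qquad P\notin\ass(Q).$$
If $M=A/I$ for a binomial ideal $I$, then $Q$ can be chosen to be an ideal.
\end{lemma}

\begin{proof}
Write $P=P(J,\fp)$. By Theorem \ref{ass.binom} and \S\ref{ES.facts}(2), $\fp=I(L,\rho)$ with $\Lambda/L$ torsionfree. Each $g\in G$ acts on $Z_J$ by $z_\alpha\mapsto\chi_g(\alpha)z_\alpha$ for some character $\chi_g$ of $\Lambda$, and $g(\fp)=I(L,\rho\chi_g^{-1})$. Hence the restrictions $\chi_g|_L$ form a finite group $C$. Let $L_0$ be the intersection of their kernels. Then $L/L_0$ embeds in $\Hom(C,\kx)$, so its order is finite and nonzero in $\KK$. Since $C$ separates the elements of $L/L_0$, it is the full character group of $L/L_0$. By \S\ref{ES.facts}(2),
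$$\fs := I(L_0,\rho|_{L_0}) = \bigcap_{g\in G}g(\fp).$$
Thus $\fs$ is a $G$-stable radical binomial ideal whose set of minimal primes is $G.\fp$.

Let $M'$ be the binomial module $M/\fe M$. Choose $k$ so that $H_J(M')$ embeds in $V:=M'_{J,k}$, and set $W:=W(V,\fs)$, a $T_J$-submodule of $V$. For $i\in E$, we have $x_iV=0$. For $i\notin E$, the relation $cv\in\fs^{[e]}V$ implies $\sigma_i(c)x_iv\in\fs^{[e]}V$, and $\sigma_i(c)$ is regular modulo $\fs$ if $c$ is. Hence $W$ is an $A_J$-submodule of $V$. Its preimage $Q$ in $M$ is a binomial submodule, by Lemmas \ref{Laurent} and \ref{linear}(b). If $M=A/I$, then $V$ is a ring and $W$ is also a right ideal of it, so $Q$ is an ideal.

As $M/Q$ embeds in $V/W$, Lemmas \ref{Laurent} and \ref{HJ}(c) and Proposition \ref{wass}(a) give $\wass(M/Q)\subseteq G.P$. Since $H_J(Q/\fe M)$ embeds in $W$, Lemma \ref{Laurent} and Proposition \ref{wass}(a) also give $P\notin\ass(Q/\fe M)$. Together with $P\notin\ass(\fe M)$, this yields $P\notin\ass(Q)$. In particular, $Q\ne M$.
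\end{proof}

\begin{theorem} \label{primary.decomp}
For a nonzero binomial module $M$, the following are equivalent:

{\rm(a)} The zero submodule is a finite intersection of primary submodules of $M$.

{\rm(b)} $P\notin\ass(\fe(P)M)$ for all $P\in\ass(M)$.

{\rm(c)} There is an irredundant decomposition $0=\bigcap_{P\in\ass(M)}Q_P$ in which each $Q_P$ is a binomial $P$-primary submodule.

If these conditions hold and $M=A/I$ for a binomial ideal $I$, then the $Q_P$ can be chosen to be ideals.
\end{theorem}

\begin{proof}
(a)$\Longrightarrow$(b): Let $0=Q_1\cap\dots\cap Q_m$, where $Q_s$ is $P_s$-primary. By Corollary \ref{primary}(c), $\fe(P)M\subseteq Q_s$ whenever $P_s=P$. Thus $\fe(P)M$ embeds in $\bigoplus_{P_s\ne P}M/Q_s$, to which $P$ is not associated.

(b)$\Longrightarrow$(c): For $P\in\ass(M)$, apply Lemma \ref{component} with $\fe=\fe(P)$, so that $G.P=\{P\}$. The resulting binomial submodule $Q_P$ is $P$-primary by Corollary \ref{primary}(b), and it is an ideal when $M=A/I$. Since $P\notin\ass(Q_P)$ for each $P$, the intersection of the $Q_P$ has no associated primes, so it is zero. No $Q_P$ can be omitted, as $P$ is not associated to $\bigoplus_{P'\ne P}M/Q_{P'}$.

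(c)$\Longrightarrow$(a): This is clear, because $\ass(M)$ is finite.
\end{proof}

\begin{theorem} \label{twosided.decomp}
Let $I$ be a proper binomial ideal of $A$, and set $R:=A/I$. Then $I$ is a finite intersection of two-sided binomial $\Gamma$-primary ideals if and only if $P\notin\ass(\fe_\infty(P)R)$ for all $P\in\ass({}_AR)$.
\end{theorem}

\begin{proof}
$(\Longleftarrow)$: For $P\in\ass({}_AR)$, apply Lemma \ref{component} with $\fe=\fe_\infty(P)$. The orbit $G.P$ is finite because $G$ is abelian and each of its finitely many generators has a positive power fixing $P$. We obtain binomial $\Gamma$-primary ideals $Q_P$ of $R$ with $P\notin\ass(Q_P)$, and their intersection is zero as before.

$(\Longrightarrow)$: As in the proof of Theorem \ref{primary.decomp}, it suffices to show that $\fe_\infty(P)\subseteq Q$ whenever $Q$ is a binomial $\Gamma$-primary ideal and $P=P(J,\fp)$ is associated to $X:=A/Q$. By Corollary \ref{primary}(a), $X$ is a subring of $X_J=H_J(X)$. The kernel of $Z_J\to X_J$ is a proper binomial ideal $I(L,\rho)$. Let $\fp'=I(L',\rho')$ be one of its minimal primes, so that $t:=|L'/L|$ is finite. Then $P(J,\fp')\in\wass(X)$, and so $\fp'$ is conjugate to $\fp$.

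Suppose that $x_i\notin Q$. For $\alpha\in L$, the image of $z_\alpha$ in $X_J$ is a nonzero scalar, so it commutes with the nonzero image of $x_i$. This forces $\sigma_i(z_\alpha)=z_\alpha$. Consequently $\sigma_i^t$ fixes $z_\alpha$ for all $\alpha\in L'$. It then fixes $\fp'$, and hence also $P$. Therefore $\fe_\infty(P)\subseteq Q$.
\end{proof}

\begin{corollary} \label{all.ideals}
{\rm(a)} All proper binomial ideals of $A$ have primary decompositions if and only if $A$ is commutative.

{\rm(b)} All proper binomial ideals of $A$ are finite intersections of two-sided binomial $\Gamma$-primary ideals if and only if all $q_{ij}$ are roots of unity.
\end{corollary}

\begin{proof}
If $A$ is commutative, then $\fe(P)=0$ for all $P$. If the $q_{ij}$ are roots of unity, then $\fe_\infty(P)=0$ for all $P$. For the converses, fix $i\ne j$ and set
$$I := \langle x_i^2,\ (x_j-1)x_i\rangle+\langle x_l\mid l\ne i,j\rangle, \qquad P := \langle x_j-1\rangle+\langle x_l\mid l\ne j\rangle.$$
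Then $A/I=\KK[x_j]\oplus\KK x_i$, and $\KK x_i$ is a $P$-prime submodule. Moreover, $\sigma_i^t(P)=P$ if and only if $q_{ij}^t=1$. So the criterion of Theorem \ref{primary.decomp} fails if $q_{ij}\ne1$, and that of Theorem \ref{twosided.decomp} fails if $q_{ij}$ is not a root of unity.
\end{proof}

\section{Radicals of binomial left ideals}

We close with the one-sided counterpart of \cite[Theorem 6.11]{Goo}. The field $\KK$ is no longer assumed algebraically closed. We use the facts that binomial ideals of $Z_J$ are radical in characteristic zero, and have binomial radicals over any perfect field \cite[Theorem 3.12]{Goo}.

\begin{theorem} \label{rad.left}
Assume either that $\charr\KK=0$, or that $\KK$ is perfect and all $q_{ij}$ are roots of unity. Then the radical of every binomial left ideal $I$ of $A$ is binomial.
\end{theorem}

\begin{proof}
Set $M:=A/I$ and $N:=\sqrt I/I$. For each $J$, write $M_{J,1}=\bigoplus_vZ_Jv$ as in Lemma \ref{orbits}, and set $U_J:=\bigoplus_v\sqrt{\fb_v}\,v$. This is a binomial subspace, so the natural map $f_J:M\to M_{J,1}/U_J$ is monomial. Moreover, $U_J$ consists of the elements which vanish in $\kappa(\fp)\otimes_{Z_J}M_{J,1}$ for all $\fp\in\Spec Z_J$. By Lemma \ref{prime.mod}, the image of $M$ in $\kappa(\fp)\otimes_{Z_J}M_{J,1}$ is zero or $P(J,\fp)$-prime, and every map from $M$ to a $P(J,\fp)$-prime module factors through this image. Therefore
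$$N=\bigcap_J\ker f_J.$$

\textbf{Claim 1}: For each monomial $u\in M\setminus N$, there is a least set $J=J(u)$ such that $f_J(u)\ne0$.

As $U_J$ contains no monomials, $f_J(u)=0$ if and only if $x_J^tu\in\fm_JM$ for some $t$. The subspaces $\fm_JM$ are spanned by monomials, so any monomial in $\fm_{J\cap J'}M=\fm_JM+\fm_{J'}M$ lies in one of the two summands. Hence $f_{J\cap J'}(u)=0$ implies $f_J(u)=0$ or $f_{J'}(u)=0$. The sets $J$ with $f_J(u)\ne0$ are thus closed under intersection.

\textbf{Claim 2}: If $u,u'\in M$ are monomials with $f_J(u)=f_J(u')\ne0$, then $f_{J'}(u)=f_{J'}(u')$ for all $J'\supseteq J$.

The images of $u$ and $u'$ in $M_{J,1}$ lie in the same summand $Z_Jv$. So $u'=zu$ there, for a monomial $z\in Z_J$ with $z-1\in\sqrt{\fb_v}$. Then $z^eu=u$, where $e=1$ in characteristic zero and $e$ is a power of $p$ in characteristic $p$. Both equations relate monomials lying outside $\fm_JM_J$. They therefore hold in $M_J$, and hence in $M_{J',1}$. In characteristic zero we are done. Otherwise, the orders of the $q_{ij}$ are prime to $p$, so there is a positive integer $d\equiv1\pmod e$ with all $q_{ij}^d=1$. Now $z^d\in Z_{J'}$, and in $M_{J',1}$ we have $u'-u=(z^d-1)u$ and $(z^d-1)^eu=0$. Thus $u'-u\in U_{J'}$, as claimed.

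We now show, by induction on $r$, that any element $u_1+\dots+u_r\in N$, where the $u_i$ are monomials from distinct lines, is a sum of binomials in $N$. We may assume that no $u_i$ lies in $N$, and that $J:=J(u_1)$ is minimal among the $J(u_i)$. Since $f_J$ is monomial and kills the sum, $f_J(u_1)=f_J(\lambda u_i)$ for some $i\ne1$ and $\lambda\in\kx$. Then $J(u_i)\subseteq J$, whence $J(u_i)=J$. The map $f_{J'}$ kills $u_1-\lambda u_i$ if $J'\supseteq J$, by Claim 2, and it kills both terms if $J'\not\supseteq J$. So $u_1-\lambda u_i\in N$, and subtracting this binomial reduces $r$.

Thus $N$ is binomial, and so is $\sqrt I$ by Lemma \ref{linear}(b).
\end{proof}

\begin{example} \label{eg.rad}
Unlike the two-sided result, Theorem \ref{rad.left} does not hold for arbitrary parameters over perfect fields. Let $\charr\KK=p>0$, and let $q\in\kx$ be a non-root of unity. Let $A$ have generators $x_1,x_2,y_1,y_2$, where $y_ix_i=qx_iy_i$ and all other pairs commute. Consider the left ideals
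\begin{gather*}
I := Ax_1x_2+A(y_1^p-1)+A(y_2^p-1),\\
N_1 := I+Ax_2+A(y_2-1), \qquad N_2 := I+Ax_1+A(y_1-1).
\end{gather*}
The module $A/N_1$ is killed by $x_2$ and $y_2-1$. It has basis $x_1^ay_1^b$ for $a\ge0$ and $0\le b<p$, and $x_1$ and $y_1$ act injectively on it. Since every nonzero ideal of the quantum plane $\KK\langle x_1,y_1\rangle$ contains a monomial, $N_1$ is a prime left ideal. So is $N_2$, by symmetry.

If $N\supseteq I$ is any prime left ideal, the prime ideal $\ann(A/N)$ contains $x_1$ or $x_2$, say $x_2$. Modulo this prime, $y_2-1$ is central and nilpotent, hence zero, and so $N\supseteq N_1$. Thus $\sqrt I=N_1\cap N_2$.

The monomials $x_i^ay_1^by_2^c$ with $0\le b,c<p$ form a basis of $A/I$. If $u$ is one of them and $1-\lambda u\in\sqrt I$, then reduction modulo $N_1$ shows that $u$ is a power of $y_2$, while reduction modulo $N_2$ shows that $u$ is a power of $y_1$. So $u=1$. The coefficient of $1$ therefore vanishes on every binomial in $\sqrt I/I$. It does not vanish on $(y_1-1)(y_2-1)\in\sqrt I$, and so $\sqrt I$ is not binomial.
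\end{example}

\end{document}
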